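\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\PP{\mathbb P}
\newcommand\Cl{\operatorname{Cl}}
\newcommand\Supp{\operatorname{Supp}}
\newcommand\Nklt{\operatorname{Nklt}}
\newcommand\ord{\operatorname{ord}}
\renewcommand\labelenumi{(\roman{enumi})}

\begin{document}
\title{Picard numbers and Cox rings of K-semistable Gorenstein Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a K-semistable $\QQ$-factorial Gorenstein Fano variety of dimension
$n$. We show that the coefficients of every effective anticanonical
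$\QQ$-divisor on $X$ sum to at most $6(n+1)^8$. We deduce that the Picard number
of $X$ is at most a polynomial in $n$ times the logarithm of the number of
generators of its Cox ring, whatever the relations are. Without K-semistability,
both bounds hold with polynomial dependence on the inverse of the
$\alpha$-invariant.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This article is concerned with the range of Picard numbers that a classification
of mildly singular Fano varieties has to cover. By a \emph{Gorenstein Fano
variety} we mean a normal complex projective variety $X$ of dimension $n\ge2$
with klt singularities such that $-K_X$ is an ample Cartier divisor. Its Cox ring
$$\mathcal R(X)=\bigoplus_{\Cl(X)}\Gamma(X,\mathcal O_X(D))$$
is finitely generated and, together with its grading and the anticanonical class,
determines $X$.

A successful approach to classification is to prescribe the relations of
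$\mathcal R(X)$ and to fix a small Picard number. Qureshi and Wrobel \cite{QW} do
this for the Pl\"ucker relations of $\mathrm{Gr}(2,k)$ in the smooth case of
Picard number two, and they propose higher Picard numbers and mild singularities
as the next steps. We allow both, and we allow arbitrary relations. Our first main
result bounds the Picard number $\rho(X)$. Throughout, $C$ denotes an absolute
constant, not always the same one.

\begin{theorem}\label{thm:main}
Let $X$ be a K-semistable $\QQ$-factorial Gorenstein Fano variety of dimension
$n$ whose Cox ring has $r$ homogeneous generators. Then
$$\rho(X)\ \le\ C\,n^{20}\log(n)\,\log(r+1).$$
The same holds if $r$ is the number of extremal rays of the effective, the moving
or the nef cone of $X$.
\end{theorem}

In many situations $r$ is at most linear in $n+\rho(X)$, and then only the
dimension remains in the bound.

\begin{corollary}\label{cor:classes}
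Let $X$ be a K-semistable $\QQ$-factorial Gorenstein Fano variety of dimension
$n$. Then $\rho(X)\le C\,n^{20}(\log n)^2$ holds in each of the following cases:
\begin{enumerate}
\item the Cox ring of $X$ is a complete intersection;
\item $X$ has a $\CC^*$-action with a fixed point that attracts an open
neighbourhood;
\item a connected solvable linear algebraic group acts on $X$ with an open orbit;
\item the nef cone of $X$ is simplicial.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:main} rests on our second main result, which does not involve
the Cox ring.

\begin{theorem}\label{thm:coeff}
Let $X$ be a K-semistable $\QQ$-factorial Gorenstein Fano variety of dimension
$n$. If $\sum a_iD_i\sim_\QQ-K_X$ with prime divisors $D_i$ and rational
$a_i\ge0$, then
$$\sum a_i\ \le\ 6(n+1)^8.$$
\end{theorem}

No condition is placed on the singularities of the divisor. Recall from
\cite{BMSZ} that $n+\rho(X)-\sum a_i$ is the \emph{absolute complexity} of the
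pair $(X,\sum a_iD_i)$. So the Picard number exceeds the absolute complexity by at
most a polynomial in $n$. For example, an intrinsic Grassmannian of type $(2,k)$
with $m$ free variables has $\rho(X)\le k+m$, and \cite[Prop.~2.4]{QW} provides an
anticanonical divisor with coefficient sum $k+m$. Under the assumptions of the
theorem we get $\rho(X)\le6(n+1)^8$.

More generally, in Section~\ref{sec:general} we state both theorems for all
$\QQ$-factorial Gorenstein Fano varieties, in terms of the $\alpha$-invariant.
The proofs are in Section~\ref{sec:proofs}. In Section~\ref{sec:examples} we
discuss the assumptions on the singularities.

\subsection*{Context and further outlook}
For smooth Fano varieties one expects $\rho(X)\le9n/2$; see \cite{Cas2} for
dimension four and \cite{DN} for singular threefolds. The generalized Mukai
conjecture, for which a proof is given in \cite{OAI}, bounds the Picard number of
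a Fano manifold of pseudoindex at least two, but says nothing in pseudoindex one.
For smooth toric Fano varieties, Voskresenskii and Klyachko \cite{VK} proved a
quadratic bound. Casagrande \cite{Cas1} obtained the sharp bound $2n$ in the
$\QQ$-factorial Gorenstein toric case, and Gagliardi and Hofscheier \cite{GH}
extended it to spherical varieties. These are the closest predecessors of our
results. Coefficient sums of anticanonical divisors supported on Cox ring
generators also appear in Pearson's work on the Mukai conjecture \cite{Pe}.

The toric proofs use that a vertex of a simple lattice polytope lies on $n$ facets
and has distance at least one from all others. Our main new tool,
Theorem~\ref{thm:move}, is a substitute for this fact that needs no group action.
It is based on a theorem of Fujino and Hashizume on short rational curves. The
last step of the proof is Maurey's sampling argument \cite{Pi}. We use it in the
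spirit of the inequality of Figiel, Lindenstrauss and Milman \cite{FLM} between
the numbers of vertices and facets of a symmetric polytope.

We do not obtain a bound in terms of $n$ alone for all Gorenstein Fano varieties:
the factor $\log(r+1)$ and the dependence on the $\alpha$-invariant remain.
Removing them would be the natural next step. The exponents have not been
optimized and are far from the linear growth seen in the toric case.

\section{Generalities on Gorenstein Fano varieties}

From now on $X$ is a $\QQ$-factorial Gorenstein Fano variety of dimension $n\ge2$.

\begin{notation}\label{not}
We set $H:=-K_X$. Divisors have rational coefficients unless stated otherwise. We
write $|D|$ for the sum of the coefficients of $D$, and $D_+$ for its positive
part. A divisor \emph{avoids} a point not in its support. An \emph{anticanonical
divisor} is an effective $\Delta\sim_\QQ H$. The invariant $\alpha(X)>0$ is the
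infimum of the log canonical thresholds of all anticanonical divisors. Put
$\alpha:=\min(\alpha(X),1)$ and fix a rational number $0<a<\alpha$. Then
$(X,a\Delta)$ is klt for every anticanonical divisor $\Delta$. Finally set
$$d(D):=\frac{D\cdot H^{n-1}}{H^n},\qquad
\|D\|:=\min\{t\ge0;\ tH+D\text{ and }tH-D\text{ are nef}\}.$$
The latter is a norm on $\Cl(X)\otimes\mathbb R$. Since $H$ is Cartier, we have
$H\cdot\Gamma\ge1$ for every curve $\Gamma\subseteq X$.
\end{notation}

\begin{remark}\label{rem:facts}
We use the following known results.
\begin{enumerate}
\item $X$ is a Mori dream space \cite[Cor.~1.3.2]{BCHM}. Numerical and
$\QQ$-linear equivalence agree, and for every divisor $D$ any $D$-minimal model
program can be run and terminates. It ends with a model on which $D$ is semiample
or with a $D$-negative Mori fibre space \cite[Prop.~1.11]{HK}.
\item If $(X,B)$ is klt, every $(K_X+B)$-negative extremal ray contains a rational
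curve $\Gamma$ with $-(K_X+B)\cdot\Gamma\le2n$; see \cite[Thm.~3.7]{KM}.
\item Let $Y$ be normal, $B\ge0$ with $K_Y+B$ being $\QQ$-Cartier, and let
$f\colon Y\to Z$ be projective with $-(K_Y+B)$ ample over $Z$. Assume that $f$ is
finite on the non-klt locus $\Nklt(Y,B)$. If a fibre of $f$ contains a curve
meeting $\Nklt(Y,B)$, then it contains such a curve $\Gamma$ with
$-(K_Y+B)\cdot\Gamma\le1$. This is \cite[Thm.~1.7]{FH}; see also
\cite[Thm.~1.17]{Fu}.
\item If $(X,B)$ is log canonical at $p$ and all components of $B\ge0$ pass
through $p$, then $|B|\le n$; see \cite[Thm.~18.22]{Ko1}. This uses
$\QQ$-factoriality.
\item Let $(F,B)$ be a projective log canonical pair with $-(K_F+B)$ nef. Let
$B\ge\sum b_iS_i$ with $b_i\ge0$, where the $S_i$ are non-zero effective integral
divisors with proportional classes in $\Cl(F)_\QQ$. Then $\sum b_i\le\dim F+1$;
see \cite[Cor.~1.3]{BMSZ}.
\item The divisor $mH$ is base point free for $m\ge\binom{n+1}2$. This follows from
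Koll\'ar's klt version \cite[Thm.~5.8]{Ko2} of the theorem of Angehrn and Siu.
\item If $X$ is K-semistable, then $\alpha(X)\ge1/(n+1)$; see \cite{FO}.
\end{enumerate}
\end{remark}

\begin{lemma}\label{lem:monomial}
There is a finite set $\mathcal F$ of prime divisors with the following property.
Every effective divisor avoiding a point $x$ is $\QQ$-linearly equivalent to an
effective divisor that avoids $x$ and has all its components in $\mathcal F$. In
particular, the classes of effective divisors avoiding $x$ form a polyhedral cone
$\sigma_x\subseteq\Cl(X)_\QQ$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ consist of the components of the divisors of finitely many
homogeneous generators of $\mathcal R(X)$. A multiple of the given divisor is the
divisor of a homogeneous $h\in\mathcal R(X)$. Write $h=\sum c_jh_j$ with monomials
$h_j$ of the same degree. The functions $h_j/h$ are regular at $x$ and do not all
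vanish there. So the divisor of some $h_j$ avoids $x$.
\end{proof}

\begin{lemma}\label{lem:norm}
If $\Delta$ is anticanonical and $0\le D\le\Delta$, then $\|D\|\le2n/a$.
\end{lemma}

\begin{proof}
The pair $(X,aD)$ is klt. By Remark~\ref{rem:facts}~(ii), every extremal ray
contains a curve $\Gamma$ with
$aD\cdot\Gamma\ge H\cdot\Gamma-2n\ge-(2n-1)H\cdot\Gamma$. Thus
$D+\frac{2n-1}aH$ is nef. The same applies to $\Delta-D$, so $\frac{2n}aH-D$ is
nef.
\end{proof}

\begin{construction}
Set $V_m:=\Gamma(X,mH)$. For a prime divisor $D$ and $t\ge0$ let
$$V_m(D,t):=\{s\in V_m;\ \ord_D(s)\ge tm\},\qquad
\Phi_D(t):=\lim_{m\to\infty}\frac{\operatorname{codim}V_m(D,t)}{\dim V_m}.$$
Consider the Okounkov body of $H$ for a flag starting with $D$. Then $\Phi_D(t)$ is
the fraction of its volume on which the first coordinate is less than $t$; see
\cite{LM}.
\end{construction}

\begin{lemma}\label{lem:phi}
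The functions $\Phi_D$ have the following properties.
\begin{enumerate}
\item If $D_i$ are distinct prime divisors and $t_i\ge0$ are rational with
$\sum\Phi_{D_i}(t_i)<1$, then the class of $H-\sum t_iD_i$ is effective.
\item We have $\Phi_D(\theta t)\ge\theta^n\Phi_D(t)$ for $0\le\theta\le1$.
\item We have $\Phi_D(t)\le nt(1+nt)^{n-1}d(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the subspaces $V_m(D_i,t_i)$ have non-zero intersection for large $m$. For
(ii), note that the Okounkov body contains a point with first coordinate zero, as
$H$ is ample, and apply the homothety with this centre and ratio $\theta$.

We turn to (iii), which is a variant of the proof of Siu's inequality. Take a
resolution $\pi\colon Y\to X$ on which the strict transform $D'$ of $D$ is smooth.
By Kawamata--Viehweg vanishing, $h^0(D',K_{D'}+j\pi^*H)$ is a polynomial of degree
$n-1$ for $j\ge1$. Hence it is non-zero for some $1\le j\le n$. As
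$H^1(Y,K_Y+j\pi^*H)=0$, a non-zero section lifts to $K_Y+D'+j\pi^*H$. Pushing
forward gives a section $\tau$ of $D+(j-1)H$ whose divisor does not contain $D$.
Multiplication by $\tau^l$ induces an injection
$$\Gamma(X,mH-lD)\,/\,\Gamma(X,mH-(l+1)D)\ \longrightarrow\
\Gamma\bigl(D,(m+l(j-1))H|_D\bigr).$$
For $0\le l<tm$, the target has dimension at most
$$\frac{((1+nt)m)^{n-1}}{(n-1)!}\,D\cdot H^{n-1}+O(m^{n-2}).$$
Now sum over $l$ and divide by $\dim V_m\sim m^nH^n/n!$.
\end{proof}

\section{Bounds in terms of the $\alpha$-invariant}\label{sec:general}

In this section we state our results in their general form. The first one involves
no stability condition. It says that an ample klt boundary can be moved off any
point while losing at most $n$ from its coefficients, however many components it
has.

\begin{theorem}\label{thm:move}
Let $\Theta$ be an effective ample divisor on $X$ such that $(X,\Theta)$ is klt.
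Then for every $x\in X$ there is an effective $\Theta'\sim_\QQ\Theta$ avoiding $x$
with $|(\Theta-\Theta')_+|\le n$.
\end{theorem}

\begin{theorem}\label{thm:coeffgen}
Every anticanonical divisor $\Delta$ on $X$ satisfies
$|\Delta|\le6(n+1)^6/\alpha^2$.
\end{theorem}

\begin{theorem}\label{thm:maingen}
Let $w_1,\dots,w_r\in\Cl(X)_\QQ$ be effective classes generating a cone that
contains the ample cone. Then
$$\rho(X)\ \le\ C\,n^{16}\alpha^{-4}\log(n/\alpha)\,\log(r+1).$$
\end{theorem}

\section{Proofs to Sections \ref{sec:intro} and \ref{sec:general}}\label{sec:proofs}

We begin by showing that a boundary can be moved off each of its zero-dimensional
log canonical centres.

\begin{lemma}\label{lem:centre}
Let $B\ge0$ be a divisor such that $(X,B)$ is log canonical near $p$ and $\{p\}$
is a log canonical centre. Then the class of $B$ lies in $\sigma_p$.
\end{lemma}

\begin{proof}
The proof has two steps. In the first we prove the conclusion for any $B\ge0$ for
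which $p$ is an isolated point of $\Nklt(X,B)$. Run the $B$-minimal model program
with scaling of $H$, and denote the transforms on the $k$-th model $X_k$ by $B_k$
and $H_k=-K_{X_k}$. Each step contracts a ray $R$ with $B_k\cdot R<0$ and
$(B_k+sH_k)\cdot R=0$ for some $s>0$. Hence it is also $K$-negative. It is
birational because $B$ is effective.

We claim that all steps are isomorphisms near $p$. Otherwise let
$f\colon X_k\to Z$ be the first contraction whose exceptional locus contains $p$.
The divisor $-(K_{X_k}+B_k)$ is ample over $Z$. By the connectedness theorem
\cite[Thm.~5.48]{KM}, the fibre through $p$ meets $\Nklt(X_k,B_k)$ only in $p$.
After shrinking $Z$, the non-klt locus is $\{p\}$. So Remark~\ref{rem:facts}~(iii)
provides a contracted curve $\Gamma$ through $p$ with
$$H_k\cdot\Gamma\ \le\ 1+B_k\cdot\Gamma\ <\ 1.$$
Let $g$ and $h$ be the projections from the normalized graph of
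$X\dashrightarrow X_k$. As all earlier steps are $K$-negative, we have
$h^*H_k=g^*H+E$ with $E\ge0$. Near $p$, both $g$ and $h$ are isomorphisms and $E$
vanishes. Thus the strict transform $\Gamma'$ of $\Gamma$ is neither contained in
$\Supp E$ nor contracted by $g$. We obtain
$H_k\cdot\Gamma\ge g^*H\cdot\Gamma'\ge1$, a contradiction.

On the last model $B_k$ is semiample, so there is an effective $B_k'\sim_\QQ B_k$
avoiding $p$. With $g,h$ as before for this model, we have $g^*B=h^*B_k+E'$, where
$E'\ge0$ vanishes near $p$. Then $g_*(h^*B_k'+E')\sim_\QQ B$ is effective and
avoids $p$.

In the second step let $B$ be as in the statement. Take a log canonical place with
centre $p$, and let $c>0$ be its log discrepancy with respect to $X$. Let $A$ be a
general very ample divisor through $p$. As $X$ is klt, the pair
$(X,(1-\varepsilon)B)$ is klt near $p$. Hence, for small rational $\varepsilon>0$,
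the point $p$ is an isolated non-klt point of $(X,(1-\varepsilon)B+\varepsilon cA)$.
By the first step, the class of this boundary lies in $\sigma_p$. This cone is
closed by Lemma~\ref{lem:monomial}, so it contains the class of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:move}]
For effective $\Theta'\sim_\QQ\Theta$ put $\ell(\Theta'):=|(\Theta-\Theta')_+|$.
Let $\mu(x)$ be the infimum of $\ell(\Theta')$ over those $\Theta'$ that avoid
$x$. Apply Lemma~\ref{lem:monomial} to $(\Theta'-\Theta)_+$. It shows that we need
only consider divisors whose components belong to $\mathcal F$ or to $\Theta$. So
$\mu(x)$ is the value of a rational linear program that depends only on which of
these finitely many prime divisors contain $x$. Hence the infimum is attained and
$\mu$ has a maximum $\mu_0$ on $X$. We have to show $\mu_0\le n$.

Let $\mathcal D$ be the set of all $\Theta'$ with $\ell(\Theta')\le\mu_0$, and let
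$Z:=\{x;\ \mu(x)=\mu_0\}$. Every point of $X$ is avoided by a member of
$\mathcal D$. For $y\in Z$ let $Z_y\subseteq X$ be the intersection of the
supports of the members of $\mathcal D$ passing through $y$. A point outside $Z$
is avoided by some $\Theta'$ with $\ell(\Theta')<\mu_0$, and the support of such a
divisor contains $Z$. Therefore $Z_y\subseteq Z$.

Choose $p\in Z$ such that the closed set $Z_p$ is minimal. We claim that $Z_p$ is
finite. Otherwise it contains a curve. Take a point $x$ on this curve and a member
of $\mathcal D$ avoiding $x$. Being ample, this member meets the curve in a point
$y$. Then $Z_y\subseteq Z_p\setminus\{x\}$, which contradicts minimality. So there
are $\Theta_1,\dots,\Theta_l\in\mathcal D$ passing through $p$ whose supports have
finite intersection.

Consider all divisors
$$\Xi=\Theta+t_1\Theta_1+\dots+t_l\Theta_l,\qquad t_k\in\QQ_{\ge0},$$
such that $(X,\Xi)$ is log canonical near $p$; one of them is $\Theta$. Each has a
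unique minimal log canonical centre $W$ through $p$ by \cite[Prop.~1.5]{Ka}, where
we put $W=X$ if the pair is klt at $p$. Choose $\Xi$ with $\dim W$ minimal. If
$\dim W>0$, then some $\Theta_k$ does not contain $W$. Raise $t_k$ to the log
canonical threshold at $p$. The new minimal centre lies in $W\cap\Supp\Theta_k$, a
contradiction. Hence $W=\{p\}$.

Let $B$ be the part of $\Xi$ formed by the components through $p$. We have
$|B|\le n$ by Remark~\ref{rem:facts}~(iv), and Lemma~\ref{lem:centre} gives an
effective $B'\sim_\QQ B$ avoiding $p$. With $t:=\sum t_k$, the divisor
$\Theta':=(\Xi-B+B')/(1+t)$ is effective, avoids $p$, is $\QQ$-linearly equivalent
to $\Theta$, and satisfies
$$(1+t)(\Theta-\Theta')=\sum t_k(\Theta-\Theta_k)+B-B'.$$
As $\mu(p)=\mu_0$, we conclude
$(1+t)\mu_0\le(1+t)\ell(\Theta')\le t\mu_0+n$. This means $\mu_0\le n$.
\end{proof}

\begin{proposition}\label{prop:integral}
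Every anticanonical divisor $\Delta=\sum a_iD_i$ with distinct prime divisors
$D_i$ satisfies
$$\sum_i\int_0^{a_i}\Phi_{D_i}(t)\,dt\ \le\ \frac na.$$
\end{proposition}

\begin{proof}
For $0\ne s\in V_m$ put $\ell(s):=|(\Delta-\frac1m\operatorname{div}s)_+|$.
Theorem~\ref{thm:move}, applied to $a\Delta$, gives an integer $k$ and sections
$s_1,\dots,s_l\in V_k$ without common zero such that $\ell(s_j)\le n/a$. The ring
$\bigoplus_{k\mid m}V_m$ is a finite module over $\CC[s_1,\dots,s_l]$. So for
$k\mid m$, the space $V_m$ has a basis $\mathcal B_m$ whose elements are products
of a monomial in the $s_j$ with one of finitely many fixed sections. By convexity,
$\ell(s)\le n/a+O(1/m)$ holds uniformly for $s\in\mathcal B_m$. On the other hand,
$$\sum_{s\in\mathcal B_m}\ell(s)
=\sum_i\int_0^{a_i}\#\bigl(\mathcal B_m\setminus V_m(D_i,t)\bigr)\,dt
\ \ge\ \sum_i\int_0^{a_i}\operatorname{codim}V_m(D_i,t)\,dt.$$
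Divide by $\dim V_m$ and let $m$ tend to infinity.
\end{proof}

The next lemma says that an obstruction to effectivity involves only a small part
of any anticanonical divisor.

\begin{lemma}\label{lem:sparse}
Let $\Delta=\sum a_iD_i$ be anticanonical and let $L$ be a class that is not
effective. Then there is a linear form $\gamma$ on $\Cl(X)_\QQ$, non-negative on
effective classes, with
$$\gamma(L)<0,\qquad\sum_{\gamma(D_i)>0}a_i\ \le\ \frac{n+1}a.$$
\end{lemma}

\begin{proof}
The $L$-minimal model program gives a birational contraction
$\varphi\colon X\dashrightarrow Y$ and a Mori fibre space $Y\to Z$ on whose fibres
$\varphi_*L$ is negative. Let $\gamma(D)$ be the degree of $\varphi_*D$ on a fixed
curve in a general fibre $F$. Since the relative Picard number is one, a prime
divisor $D$ has $\gamma(D)>0$ if $\varphi_*D$ dominates $Z$, and $\gamma(D)=0$
otherwise.

Choose a general anticanonical divisor $G$ such that $(X,a\Delta+(1-a)G)$ is klt.
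The log canonical class of this pair is trivial, so $\varphi$ is crepant for it.
Hence its transform on $Y$ and the restriction of the latter to $F$ are klt with
trivial log canonical class. The divisors $\varphi_*D_i|_F$ with $\gamma(D_i)>0$
are integral, non-zero and have proportional classes. Now
Remark~\ref{rem:facts}~(v) gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coeffgen}]
Let $D_i$ be the components of $\Delta$. Choose rational $b_i\ge0$ maximizing
$N:=\sum b_i$ subject to the condition that the class of $H-\sum b_iD_i$ is
effective. Then $|\Delta|\le N$. Discard the indices with $b_i=0$ and put
$$b_i':=\Bigl(1+\frac1n\Bigr)b_i,\qquad p_i:=\Phi_{D_i}(b_i'),\qquad
\kappa:=\frac a{n+1}.$$
Lemma~\ref{lem:phi}~(ii) gives
$\int_0^{b_i}\Phi_{D_i}(t)\,dt\ge b_ip_i/(e(n+1))$. As $\sum b_iD_i$ is part of an
anticanonical divisor, Proposition~\ref{prop:integral} yields
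\begin{equation}\label{eq:bp}
\sum b_ip_i\ \le\ \frac{en(n+1)}a.
\end{equation}

Let $I$ be the set of indices with $p_i<\kappa b_i$. We claim that the class of
$L:=H-\sum_{i\in I}b_i'D_i$ is effective. Otherwise, Lemma~\ref{lem:sparse} gives a
form $\gamma$ with $\gamma(L)<0$ such that $J:=\{i\in I;\ \gamma(D_i)>0\}$
satisfies $\sum_Jb_i\le1/\kappa$. Then $\sum_Jp_i<1$, so the class of
$H-\sum_Jb_i'D_i$ is effective by Lemma~\ref{lem:phi}~(i). But $\gamma$ takes the
negative value $\gamma(L)$ on it, a contradiction.

Maximality of $N$ now gives $(1+\frac1n)\sum_Ib_i\le N$, that is,
$$N\ \le\ (n+1)\sum_{i\notin I}b_i.$$
We split the indices $i\notin I$ into two groups. For those with
$b_i\ge1/(2n^2)$ we have $p_i\ge\kappa/(2n^2)$. By \eqref{eq:bp}, their
coefficients sum to at most $2en^3(n+1)^2/a^2$. For the others we have
$b_i'\le2b_i\le1/n^2$, and Lemma~\ref{lem:phi}~(iii) gives
$$\kappa b_i\ \le\ p_i\ \le\ 2en\,b_i\,d(D_i).$$
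Since $\sum b_id(D_i)\le1$, their coefficients sum to at most $2en(n+1)/a$.
Altogether $N\le6(n+1)^6/a^2$, and we let $a$ tend to $\alpha$.
\end{proof}

\begin{corollary}\label{cor:lambda}
Every anticanonical divisor $\sum a_iD_i$ with prime $D_i$ satisfies
$\sum a_i\|D_i\|\le\lambda$, where $\lambda:=12(n+1)^9/a^3$.
\end{corollary}

\begin{proof}
For a prime divisor $D$ put $t:=1/(n^2+3nd(D))$. Lemma~\ref{lem:phi}~(iii) gives
$\Phi_D(t)\le e/3<1$, so $tD$ is part of an anticanonical divisor. By
Lemma~\ref{lem:norm},
$$\|D\|\ \le\ \frac{2n}a\bigl(n^2+3nd(D)\bigr).$$
Now use $\sum a_id(D_i)=1$ and Theorem~\ref{thm:coeffgen}.
\end{proof}

\begin{lemma}\label{lem:rays}
The number $q$ of extremal rays of the cone of curves of $X$ satisfies
$\log(2q)\le Cn^6\log(n/a)$.
\end{lemma}

\begin{proof}
An anticanonical divisor has multiplicity less than $n/a$ at a smooth point.
Counting conditions on sections, we obtain $H^n\le(n/a)^n$. The divisor
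$A:=\binom{n+1}2H$ is base point free, and $nA$ is $0$-regular with respect to $A$
by Kawamata--Viehweg vanishing. So $MH=(n+1)A$ is very ample, where
$M:=(n+1)\binom{n+1}2$; see \cite[Ex.~1.8.22]{La}. A general projection gives a
finite bijective morphism $X\to X'$ onto a subvariety $X'\subseteq\PP^{2n+1}$ of
degree $\delta\le(Mn/a)^n$. As a set, $X'$ is cut out by forms of degree at most
$\delta$.

The morphisms $\PP^1\to X'$ of degree $k$ are parametrized by an open part of a
subset of $\CC^{(2n+2)(k+1)}$ defined by equations of degree at most $\delta$. By
B\'ezout's inequality, there are at most $\delta^{(2n+2)(k+1)}$ irreducible
components. Let $T$ be the normalization of one of them. The reduced fibre product
of $\PP^1\times T$ and $X$ over $X'$ is finite and bijective over the normal
variety $\PP^1\times T$, hence isomorphic to it. So the family lifts to $X$, and
all its members have the same numerical class. By Remark~\ref{rem:facts}~(ii),
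every extremal ray contains such a class with $k\le2nM$. Thus
$q\le2nM\,\delta^{(2n+2)(2nM+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maingen}]
We may assume $a\ge\alpha/2$, and that each $w_j$ is the class of a non-zero
effective divisor $W_j$. Let $\Gamma_1,\dots,\Gamma_q$ be curves generating the
extremal rays and put $u_k(D):=(D\cdot\Gamma_k)/(H\cdot\Gamma_k)$. Then
$\|D\|=\max_k|u_k(D)|$.

Let $L$ be a rational class with $\|L-H\|\le1/2$. It is ample, so $L=\sum c_jw_j$
with rational $c_j\ge0$. As $2H-L$ is ample too, $\frac12\sum c_jW_j$ is part of an
anticanonical divisor. We obtain
$$\sum_jc_j\|W_j\|\le2\lambda,\qquad
\sum_jc_j|u_k(W_j)|\le\frac{8n}a\quad\text{for all }k.$$
The first inequality follows from Corollary~\ref{cor:lambda}. For the second, apply
Lemma~\ref{lem:norm} separately to the terms with $u_k(W_j)>0$ and to those with
$u_k(W_j)<0$.

Let $\xi$ be the random class that equals $2\lambda w_j/\|w_j\|$ with probability
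$c_j\|w_j\|/(2\lambda)$, and zero with the remaining probability. Its expectation
is $L$. Moreover $|u_k(\xi)|\le2\lambda$, and the expectation of $u_k(\xi)^2$ is at
most $16\lambda n/a$. Let $\bar\xi$ be the average of $s$ independent copies of
$\xi$. Bernstein's inequality, applied to each $u_k$, gives
$$\operatorname{Prob}\bigl(\|\bar\xi-L\|>1/8\bigr)\ \le\
2q\exp\Bigl(-\frac{sa}{C\lambda n}\Bigr).$$
By Lemma~\ref{lem:rays}, this is less than one for some
$s\le Cn^{16}a^{-4}\log(n/a)$ that does not depend on $L$.

The possible values of $\bar\xi$ lie in a set of at most $(r+1)^s$ classes, which
does not depend on $L$ either. Rational classes being dense, the ball of radius
$1/2$ around $H$ is covered by $(r+1)^s$ closed balls of radius $1/8$. Comparing
volumes gives $4^{\rho(X)}\le(r+1)^s$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:coeff}]
By Remark~\ref{rem:facts}~(vii) we have $\alpha\ge1/(n+1)$. The nef, moving and
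effective cones consist of effective classes and contain the ample cone, and the
degrees of the generators of $\mathcal R(X)$ generate the effective cone. So
Theorems~\ref{thm:coeffgen} and~\ref{thm:maingen} apply.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
It suffices to find $r\le2(n+\rho(X))$ classes as in Theorem~\ref{thm:maingen} and
to solve the resulting inequality for $\rho(X)$. Case (iv) is clear.

In case (i), take a minimal presentation of $\mathcal R(X)$ with $r$ generators
and $c=r-n-\rho(X)$ relations. The variety
$\bar X=\operatorname{Spec}\mathcal R(X)\subseteq\CC^r$ has canonical singularities
\cite{Br}. By inversion of adjunction for complete intersections \cite{EM}, the
pair $(\CC^r,c\cdot\bar X)$ is log canonical. All relations vanish to order at
least two at the origin, so $2c\le r$. This means $r\le2(n+\rho(X))$.

In case (ii), let $U$ be the open set of points attracted by the fixed point $p$.
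A multiple of any ample class has a $\CC^*$-eigensection that does not vanish at
$p$, and such a section has no zero on $U$. So the prime divisors in
$X\setminus U$ generate a cone containing the ample cone. A unit on $U$ is constant
along each orbit, because the orbit map extends to $\CC$, and so it equals its
value at $p$. Hence the classes of these prime divisors are linearly independent,
and there are at most $\rho(X)$ of them.

In case (iii), Borel's fixed point theorem shows that the effective cone is
generated by the prime divisors outside the open orbit. This orbit is a product of
a torus and an affine space, so its units modulo constants have rank at most $n$.
Hence there are at most $n+\rho(X)$ such divisors.
\end{proof}

\section{Examples and the assumptions on the singularities}\label{sec:examples}

A toric Fano variety is K-semistable if the barycentre of its anticanonical
polytope is the origin \cite{BJ}. This holds whenever the polytope is centrally
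symmetric, as in the two examples below.

\begin{remark}
Theorem~\ref{thm:coeff} fails without $\QQ$-factoriality. The face fan of the cube
$[-1,1]^n$ defines a K-semistable Gorenstein toric Fano variety whose toric
boundary has $2^n$ components. The step that breaks down is
Remark~\ref{rem:facts}~(iv): each torus fixed point lies on $2^{n-1}$ of them.
\end{remark}

\begin{remark}
Theorems~\ref{thm:main} and~\ref{thm:coeff} fail without the Gorenstein condition,
already for surfaces. Fix $k\ge1$ and a prime $N>k^2$. The $4k$ points
$(\pm j,\pm(N-j^2))$ with $1\le j\le k$ are primitive and are the vertices of a
centrally symmetric polygon. Its face fan defines a K-semistable $\QQ$-factorial
toric del Pezzo surface of Picard number $4k-2$. The Cox ring has $4k$ generators
and the toric boundary has $4k$ components.
\end{remark}

\end{document}
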